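\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}

\begin{document}

\title[The transfer for aspherical and elliptic fibers]{The Becker--Gottlieb transfer is rationally functorial\\ for aspherical and elliptic fibers}
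\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Becker--Gottlieb transfers do not compose in general, even rationally. We prove that $(q\circ p)^!=p^!\circ q^!$ holds rationally for every $p$ as soon as the fibers of $q$ are aspherical, or simply connected and rationally elliptic. No bundle structure is assumed, and the base and the monodromy are arbitrary. The aspherical case rests on a form of the Bass trace conjecture in all positive degrees, which we prove for every group of finite cohomological dimension.
\end{abstract}

\maketitle

\setcounter{section}{1}

Call a fibration $p\colon X\to Y$ \emph{perfect} if its fibers are finitely dominated. (All spaces have the homotopy type of CW complexes.) Taking the trace of the fiberwise diagonal in spectra over $Y$, and then pushing forward to a point, produces the \emph{Becker--Gottlieb transfer}
\[ p^!\colon \Sigma^\infty_+Y\longrightarrow \Sigma^\infty_+X, \]
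see \cite{BG}, \cite{LM} and \cite[\S6]{CCRY}. For two perfect fibrations $X\xrightarrow{p}Y\xrightarrow{q}Z$, it was long expected that
\begin{equation}\label{law}
(q\circ p)^!=p^!\circ q^!.
\end{equation}
This is true on $\pi_0$ \cite{KMR}. It is true in all degrees given enough geometric structure, for example for bundles of compact manifolds \cite{Dold}; a survey is in \cite[\S6.3]{CCRY}. But it is false in general. Lehner, Malkiewich and Naef \cite{LMN} built a counterexample out of a unit in an integral group ring. Naef and Stoll \cite{NSt} gave one that is visible in rational cohomology, in which the fiber of $q$ is $S^2\vee S^n$.

As \cite{LMN} points out, it remains to understand where \eqref{law} does hold. A bundle structure is extra data, and its existence is a hard problem in algebraic $K$-theory. So one wants hypotheses that can be read off from the fiber alone.

\begin{question}\label{question}
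Which conditions on the homotopy type of the fiber of $q$ guarantee \eqref{law} for every $p$?
\end{question}

In both counterexamples, the universal cover of the fiber of $q$ has a wedge of two spheres as a retract, so its homotopy groups have infinite total rank. We give a rational answer to Question \ref{question} on the other side of this divide. Recall that a simply connected finite complex $V$ is \emph{rationally elliptic} if $\pi_*(V)\otimes\Q$ is finite-dimensional. Simply connected products of spheres, compact homogeneous spaces and biquotients are examples.

\begin{theorem}\label{main}
Let $X\xrightarrow{p}Y\xrightarrow{q}Z$ be perfect fibrations. Suppose that each component $V$ of each fiber of $q$ satisfies one of the following conditions:
\begin{enumerate}
\item[(a)] $V$ is aspherical;
\item[(b)] $V$ is simply connected and rationally elliptic;
\item[(c)] more generally, $B\pi_1(V)$ is finitely dominated, and the universal cover of $V$ is homotopy equivalent to a rationally elliptic finite complex.
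\end{enumerate}
Then $(q\circ p)^!$ and $p^!\circ q^!$ agree on rational homology. In particular, if $Z$ is a finite complex, their difference has finite order in the stable homotopy category.
\end{theorem}

The example of Naef and Stoll shows that ellipticity cannot be dropped from (b). In case (b) we prove more: if $\chi(V)=0$, then both sides of \eqref{law} vanish rationally (Theorem \ref{elliptic}).

Case (a) covers all extensions of groups whose kernel has a finite classifying space. It follows from a theorem about the $K$-theory of group rings. Write $G_g$ for the centralizer of $g\in G$, so that the Dennis trace takes the form
\[ K_n(\Z G)\longrightarrow \HH_n(\Z G)\cong\bigoplus_{[g]}H_n(G_g;\Z),\qquad x\longmapsto (x_g), \]
with one summand for each conjugacy class.

\begin{theorem}\label{bass}
Let $G$ be any group of finite cohomological dimension, and let $x\in K_n(\Z G)$ with $n\geq1$. For every $g\neq1$, the class $x_g$ is divisible by all but finitely many primes. In particular $x_g$ is killed by every homomorphism to $\Z$, and it is torsion if $H_n(G_g;\Z)$ is finitely generated.
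\end{theorem}

The statement that $x_g=0$ for $n=0$ is the Bass trace conjecture, recently proved in \cite{OAI}. Earlier work on it used either Frobenius operators \cite{Lin,BH} or periodicity in cyclic homology \cite{Eck}. In higher degrees, L\"uck and Reich \cite[Theorem 0.15]{LR} obtained a rational vanishing theorem assuming the Farrell--Jones conjecture for $G$. That assumption would also give case (a); the point here is that it is not needed. We use the main geometric theorem of \cite{OAI}, but that theorem only controls periodic cyclic homology, which for $n>0$ does not determine the Dennis trace. We close the gap using the cyclotomic trace and Smith theory.

\begin{remark}
Theorem \ref{main} is not a full answer to Question \ref{question}. We do not know whether \eqref{law} holds integrally under its hypotheses. We do not treat fibers with torsion in the fundamental group, and we prove no converse.
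\end{remark}

\subsection*{AI declaration}
The arguments and the text of this paper were produced by a large language model. They have not been refereed.

\section{Elliptic fibers}

Our aim in this section is the following.

\begin{theorem}\label{elliptic}
Let $q\colon Y\to Z$ be a perfect fibration whose fiber $V$ is simply connected and rationally elliptic. For every perfect $p\colon X\to Y$, the maps $(q\circ p)^!$ and $p^!\circ q^!$ agree on rational cohomology. If $\chi(V)=0$, both are zero on rational cohomology.
\end{theorem}

The strategy is to express both transfers through Hochschild homology, in the spirit of \cite{NSt1}, and then to estimate the order to which the class of the diagonal vanishes along the diagonal. The estimate refines the Gorenstein property of elliptic spaces \cite{FHTGor}. Related counts of odd and even generators appear in work on the loop coproduct by Naito \cite{Nai} and Wakatsuki \cite{Wak}, building on \cite{FT}.

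For a space $Z$, let $\D(Z)$ be the symmetric monoidal $\infty$-category of functors from $Z$ to the derived $\infty$-category of $\Q$, and let $\one$ be its unit. Tensor products, internal homs and equivalences in $\D(Z)$ are pointwise. For a perfect fibration $q$, the object $q_*\one$ is a dualizable commutative algebra whose stalks are the cochains of the fibers. Dualizing the definition of the transfer shows that the map $H^*(Y;\Q)\to H^*(Z;\Q)$ induced by $q^!$ sends a class $b$ to the trace of multiplication by $b$ on $q_*\one$.

Let $R$ be any dualizable commutative algebra in $\D(Z)$. Put $R^e=R\otimes R$ and $\omega=\Hom(R,\one)$. Multiplication defines a map of $R^e$-modules
\[ u\colon R\longrightarrow\Hom(R,R)\simeq\omega\otimes R. \]
There are two maps out of $\HH(R)=R\otimes_{R^e}R$. One is the multiplication $\epsilon\colon\HH(R)\to R$. The other is
\[ \theta\colon R\otimes_{R^e}R\xrightarrow{1\otimes u}R\otimes_{R^e}(\omega\otimes R)\simeq\omega\longrightarrow\one, \]
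where the last arrow is dual to the unit of $R$.

\begin{lemma}\label{traces}
Let $q$ be a perfect fibration with simply connected fibers, and let $R=q_*\one$. If $\theta$ factors through $\epsilon$, then \eqref{law} holds on rational cohomology for every perfect $p$. If $\theta$ is null, then both sides vanish on rational cohomology.
\end{lemma}

\begin{proof}
Let $M$ be a dualizable $R$-module with $R$-linear dual $M^*$. Then $M$ is also dualizable in $\D(Z)$, with dual $M^*\otimes_R\omega$. Writing $N$ for the $R^e$-module $M^*\otimes M$, we get
\[ \Hom_R(M,M)\simeq N\otimes_{R^e}R,\qquad \Hom(M,M)\simeq N\otimes_{R^e}(\omega\otimes R), \]
and the forgetful map from the first to the second is $1\otimes u$. The evaluation $N\to R$ is $R^e$-linear, so it induces $\ch\colon\Hom_R(M,M)\to\HH(R)$. The trace in $R$-modules is $\tr_R=\epsilon\circ\ch$. The trace in $\D(Z)$ is the map $N\otimes_{R^e}(\omega\otimes R)\to\omega\to\one$ induced by the same evaluation, so on $R$-linear endomorphisms it is $\tr=\theta\circ\ch$. Therefore, if $\theta\simeq\theta'\circ\epsilon$, then
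\begin{equation}\label{twotraces}
\tr(f)=\theta'(\tr_R(f))
\end{equation}
for every $R$-linear map $f\colon M\to M[k]$. Taking $M=R$ shows that $\theta'$ induces the transfer $H^*(Y;\Q)\to H^*(Z;\Q)$ of $q$.

The functor $q_*$, from dualizable objects of $\D(Y)$ to $R$-modules, is lax symmetric monoidal. It is in fact symmetric monoidal. This can be checked over a point of $Z$, where it holds because the Postnikov tower builds every dualizable local system on a simply connected space from finitely many shifts of the unit. So $q_*$ preserves dualizable objects and traces.

Now let $b\in H^k(X;\Q)$, let $M=q_*p_*\one$, and let $f$ be multiplication by $b$. Then $\tr(f)$ is the transfer of $b$ along $q\circ p$. By the previous paragraph, $\tr_R(f)\in H^k(Y;\Q)$ is the transfer of $b$ along $p$. So \eqref{twotraces} is the composition law. If $\theta$ is null we may take $\theta'=0$.
\end{proof}

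Next we filter $R^e$ by powers of the ideal of the diagonal. Filtered objects are decreasing and indexed by $\Z$, with the Day tensor product. An unfiltered object is regarded as filtered by putting $F^j$ equal to that object for $j\leq0$ and $F^j=0$ for $j>0$.

For a cofibrant commutative dg algebra $R$ over $\Q$, let $I$ be the kernel of $R^e\to R$. Let $E$ be the filtered algebra with $F^jE=I^j$, where $I^j=R^e$ for $j\leq0$. The inclusion of the first factor and the multiplication are maps of filtered algebras $R\to E\to R$. This construction is functorial. It preserves quasi-isomorphisms, since $I^j/I^{j+1}=\operatorname{Sym}^j_R\Omega^1_R$. It therefore descends to the $\infty$-category of commutative algebras, and we may apply it pointwise to commutative algebras in $\D(Z)$.

Write $\Hom^j_E(-,-)$ for the derived complex of $E$-module maps that raise filtration by at least $j$. The following lemma is the heart of the matter.

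\begin{lemma}\label{order}
Let $R=(\Lambda W,d)$ be a minimal Sullivan algebra, where $W$ is finite-dimensional and concentrated in degrees $\geq2$. If $j\leq\dim W^{\odd}-\dim W^{\even}$, then the forgetful map
\[ \Hom^j_E(R,E)\longrightarrow\Hom_{R^e}(R,R^e) \]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Put $w=w\otimes1$ and $w'=1\otimes w-w\otimes1$. Then $R^e=\Lambda W\otimes\Lambda W'$ and $I$ is generated by $W'$. Let $\mathfrak m$ be the augmentation ideal of $R^e$. By \emph{length} we mean word length in $W\oplus W'$. Minimality says that $d$ raises length.

We use the standard resolution $P=R^e\otimes\Lambda\overline W\to R$ from \cite[\S15(c)]{FHT}. Here $|\overline w|=|w|-1$, the map to $R$ kills $\overline W$, and
\[ D\overline w=w'-\sum_{i\geq1}\frac{(\sigma D)^i}{i!}(w), \]
where $\sigma$ is the derivation with $\sigma(w\otimes1)=\sigma(1\otimes w)=\overline w$ and $\sigma(\overline w)=0$. The derivation $\sigma$ lowers length by one and has image in the ideal $(\overline W)$. By induction on degree, $D$ raises length, and so
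\begin{equation}\label{shape}
D\overline w-w'\in\mathfrak m\cdot(\overline W).
\end{equation}
Let $D_0$ be the $R^e$-linear derivation with $D_0\overline w=w'$.

Filter $P$ by the powers of $J=(W',\overline W)=\ker(P\to R)$. For $k\geq1$, filter $J^k/J^{k+1}$ further by word length in $W$. On the associated graded the differential is $D_0$, which is acyclic. Both filtrations are finite in each degree, so $J^k$ is acyclic for $k\geq1$. Thus $P\to R$ is a filtered quasi-isomorphism. Moreover $P$ is a cell $E$-module, with one cell in filtration $k$ for each monomial in $\Lambda^k\overline W$, attached in order of degree. Hence $P$ computes both complexes in the statement.

Explicitly, in each cohomological degree we have
\[ H:=\Hom_{R^e}(P,R^e)=\prod_{a,b,k\geq0}H_{a,b,k},\qquad H_{a,b,k}=\Hom_\Q\bigl(\Lambda^k\overline W,\ \Lambda^aW\otimes\Lambda^bW'\bigr), \]
and $\Hom^j_E(R,E)$ is the product of the factors with $b-k\geq j$. We must show that the quotient $Q=\prod_{b-k<j}H_{a,b,k}$ is acyclic. Write the differential as $\partial=\delta+\partial'$, where $\delta$ is induced by $D_0$ and has tridegree $(0,1,1)$. By minimality and \eqref{shape}, the operator $\partial'$ raises $a+b$, does not lower $b$, and does not raise $k$.

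The complex $(\bigoplus H_{a,b,k},\delta)$ is the tensor product of $\Lambda W$ with one small complex for each basis element $w$ of $W$. If $w$ is even, this complex is $\Q[w']\xrightarrow{w'}\Q[w']$, and its cohomology is spanned by the map $\overline w\mapsto1$, which has $(b,k)=(0,1)$. If $w$ is odd, then $\delta$ sends the map $\overline w^{\,k}\mapsto1$ to a nonzero multiple of the map $\overline w^{\,k+1}\mapsto w'$. In this case the cohomology is spanned by $1\mapsto w'$, which has $(b,k)=(1,0)$. So the cohomology of $\delta$ is concentrated in $b-k=\dim W^{\odd}-\dim W^{\even}\geq j$.

It follows that $(Q,\delta)$ has a contraction $h$ of tridegree $(0,-1,-1)$. Then
\[ \partial h+h\partial=1+\nu,\qquad \nu=\partial'h+h\partial', \]
and $\nu$ strictly lowers $k$ and does not lower $a+b$. Fix a cohomological degree. A bound on $a+b$ bounds the degree of $\Lambda^aW\otimes\Lambda^bW'$, because $W$ is finite-dimensional. It therefore bounds $k$ on the nonzero factors, because $\overline W$ lies in positive degrees. So each component of $\nu^if$ depends on only finitely many components of $f$, and vanishes for large $i$. The series $\sum_i(-\nu)^i$ is thus an inverse to $1+\nu$. A complex with a null-homotopic automorphism is acyclic.
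\end{proof}

\begin{proof}[Proof of Theorem \ref{elliptic}]
Let $R=q_*\one$. Each stalk of $R$ is equivalent to the minimal model $\Lambda W$ of $V$, and $W$ is finite-dimensional. We use two theorems of Halperin \cite{Hal} on elliptic spaces. First, $H^*(V;\Q)$ satisfies Poincar\'e duality. Second, $\dim W^{\odd}\geq\dim W^{\even}$, with strict inequality exactly when $\chi(V)=0$.

The filtered $E$-module $\omega\otimes_RE$ has underlying module $\omega\otimes R$. By Poincar\'e duality, each stalk of $\omega$ is a shift of the corresponding stalk of $R$. So Lemma \ref{order} shows that
\[ \Hom^0_E(R,\omega\otimes_RE)\longrightarrow\Hom_{R^e}(R,\omega\otimes R) \]
is an equivalence on stalks, and hence an equivalence in $\D(Z)$. Therefore $u$ lifts to a map of filtered $E$-modules $R\to\omega\otimes_RE$ over all of $Z$. Applying $R\otimes_E-$ gives a filtered map
\[ R\otimes_ER\longrightarrow\omega \]
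whose underlying map is $1\otimes u$. The source has $F^0=\HH(R)$ and $\gr^0=R\otimes_RR=R$, and the projection $F^0\to\gr^0$ is $\epsilon$. The target has $F^1=0$. So $1\otimes u$ factors through $\epsilon$, and so does $\theta$.

If $\chi(V)=0$, the same argument applies with $j=1$. Then $1\otimes u$ factors through $F^1\omega=0$, and $\theta$ is null. In both cases Lemma \ref{traces} finishes the proof.
\end{proof}

\section{The Dennis trace of a group ring}

We now turn to Theorem \ref{bass}. Let $\T$ be the circle group and let $LY$ be the free loop space of $Y$. Write $k[Y]$ for the chain complex of $Y$ with coefficients in $k$, regarded as a spectrum. Then $\HH(\Z G)\simeq\Z[LBG]$ compatibly with the $\T$-actions, and the component of $LBG$ indexed by $[g]$ is a model for $BG_g$.

We recall what we need about the cyclotomic trace \cite{BHM,BGT,NSch}. For $x\in\pi_nA(Y)$, the topological Dennis trace $\bar x\in\pi_n\Sigma^\infty_+LY$ has a natural lift $\tilde x\in\pi_n(\Sigma^\infty_+LY)^{h\T}$. For a prime $\ell$, let $\psi_\ell\colon LY\to LY$ be the map that traverses a loop $\ell$ times. It is $C_\ell$-equivariant for the trivial action on the source and the rotation action on the target, so it induces
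\[ \varphi_\ell\colon\F_\ell[LY]\longrightarrow\F_\ell[LY]^{hC_\ell}\longrightarrow\F_\ell[LY]^{tC_\ell}. \]
Because $\tilde x$ comes from topological cyclic homology, \cite[Corollary 1.5 and \S IV.3]{NSch} gives
\begin{equation}\label{frobenius}
\varphi_\ell(\bar x)=\can(\tilde x)\quad\text{in }\pi_n\bigl(\F_\ell[LY]^{tC_\ell}\bigr).
\end{equation}
Here $\can$ is the canonical map from homotopy fixed points to the Tate construction.

For rings there is a corresponding trace $K(-)\to\HH(-)^{h\T}$. It is natural for ring maps and Morita equivalences, and it is compatible with the linearization $A(BG)\to K(\Z G)$. For a group $\Pi$, the composite $\Sigma^\infty_+B\Pi\to K(\Z\Pi)\to\Z[LB\Pi]^{h\T}$ is induced by the inclusion of constant loops.

Finally, for a chain complex $C$ with $\T$-action, the Tate construction $C^{t\T}$ is $2$-periodic and sits in a cofiber sequence $C^{h\T}\to C^{t\T}\to\Sigma^2C_{h\T}$. This gives natural maps
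\begin{equation}\label{periodicity}
\pi_nC^{h\T}\longrightarrow\pi_nC^{t\T}\cong\pi_{n+2m+2}C^{t\T}\longrightarrow\pi_{n+2m}C_{h\T}.
\end{equation}
Applied to the trace of $x\in K_n(\Z G)$, they define the Chern character $\ch_m(x)\in\HC_{n+2m}(\Z G)$.

The plan is to show that the right side of \eqref{frobenius} vanishes away from the contractible loops for almost all $\ell$, and that $\varphi_\ell$ is injective. For the first step we use the following result.

\begin{theorem}[{Sparse-chain vanishing, \cite[\S2]{OAI}}]\label{sparse}
For every $\Delta\geq2$ there is an integer $k_0$ with the following property. Let a countable group $N$ act on a countable connected simple graph of degree at most $\Delta$, freely on its vertex set $\mathcal V$. Let $k\geq k_0$. Let $K$ be the subcomplex of the full simplex on $\mathcal V$ generated by finitely many $N$-orbits of $k$-simplices, each of which spans a connected subgraph. Then every $N$-invariant, complex-valued, alternating $k$-cocycle on the full simplex vanishes on every $k$-cycle in the coinvariants $C_*(K;\mathbb C)_N$ of the oriented chain complex.
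\end{theorem}

The next two lemmas adapt the way this theorem is applied to idempotents in \cite{OAI}. Recall that the rational $\T$-equivariant homology of the realization of a cyclic set is naturally the homology of its Connes complex $C^\lambda$ \cite[Chapters 2 and 7]{Loday}. For the cyclic bar construction of $G$, this is $\HC_*(\Q G)$.

\begin{lemma}\label{entries}
Let $x\in K_n(\Z G)$ with $n\geq1$. There is a finite set $S\subseteq G$ such that, for every $m$, the image of $\ch_m(x)$ in $\HC_{n+2m}(\Q G)$ is represented in the Connes complex by a linear combination of tuples with all entries in $S$.
\end{lemma}

\begin{proof}
The map $BGL(\Z G)\to BGL(\Z G)^+$ is a stable equivalence. So for some $\Pi=GL_r(\Z G)$ and some finite complex $W\to B\Pi$, the class $x$ is in the image of
\[ \pi_n\Sigma^\infty_+W\longrightarrow K_n(\Z\Pi)\longrightarrow K_n(M_r(\Z G))\cong K_n(\Z G). \]
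Give $W$ the trivial $\T$-action and map it to the constant loops in $LB\Pi$. By naturality, $\ch_m(x)$ lies rationally in the image of
\[ H^\T_{n+2m}(W;\Q)\longrightarrow\HC_{n+2m}(\Q\Pi)\longrightarrow\HC_{n+2m}(\Q G). \]
The last map is given by the generalized trace
\[ A_0\otimes\dots\otimes A_k\longmapsto\sum A_0^{i_0i_1}\otimes A_1^{i_1i_2}\otimes\dots\otimes A_k^{i_ki_0}. \]
It therefore suffices to find a finite set $T\subseteq\Pi$ such that $W\to LB\Pi$ factors, equivariantly up to homotopy, through a cyclic subset of the cyclic bar construction whose simplices have all their entries in $T$. We can then take $S$ to be the union of the supports of the matrix entries of the elements of $T$.

For a finite set $T\subseteq\Pi$ containing $1$, let $\mathcal P_T$ be the poset of nonempty subsets $\sigma\subseteq\Pi$ with $\sigma^{-1}\sigma\subseteq T$. Let $O_T$ be the cyclic set of tuples $(h_0,\dots,h_k)$ whose set of entries belongs to $\mathcal P_T$. The group $\Pi$ acts freely on $O_T$. The formula
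\[ (h_0,\dots,h_k)\longmapsto(h_k^{-1}h_0,\ h_0^{-1}h_1,\ \dots,\ h_{k-1}^{-1}h_k) \]
embeds $\Pi\backslash O_T$ in the cyclic bar construction, with entries in $T$. The union over all $T$ is the component $L_0B\Pi$ of contractible loops. So $W\to L_0B\Pi$ factors through some $|\Pi\backslash O_T|$ up to nonequivariant homotopy.

Each simplex of $O_T$ lies in the cyclic subset $\sigma^{\bullet+1}$ for a smallest $\sigma\in\mathcal P_T$. Hence $O_T$ is the homotopy colimit over $\mathcal P_T$ of these subsets, and each of them is contractible. It follows that $|\Pi\backslash O_T|$ is equivalent, as a space with $\T$-action, to $|\mathcal P_T|_{h\Pi}$ with the trivial action. So our map $W\to|\Pi\backslash O_T|$ can be made equivariant.

It remains to compare the two equivariant maps $W\to L_0B\Pi$. Since $L_0B\Pi$ is equivalent to $B\Pi$ with the trivial action, these are maps $W\times B\T\to B\Pi$. They agree on $W$, so they agree, because $B\T$ is simply connected and $B\Pi$ is aspherical.
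\end{proof}

\begin{lemma}\label{chern}
Let $G$ be finitely generated and let $x\in K_n(\Z G)$ with $n\geq1$. For all sufficiently large $m$, the class $\ch_m(x)$ vanishes in every summand of $\HC_{n+2m}(\Q G)$ indexed by an element of infinite order.
\end{lemma}

\begin{proof}
Enlarge the set $S$ of Lemma \ref{entries} to a finite symmetric generating set with $|S|\geq2$. Take $k=n+2m$ to be at least the constant $k_0$ of Theorem \ref{sparse} for $\Delta=|S|$. Let $g$ have infinite order. The group $N=G_g/\langle g\rangle$ acts freely on $\mathcal V=\langle g\rangle\backslash G$. Joining $v$ to $vs$ for $s\in S$, and discarding loops and repeated edges, gives a connected $N$-invariant graph of degree at most $|S|$.

We make Burghelea's identification \cite{Bur} of the $[g]$-summand explicit. Let $U$ be the cyclic set whose $i$-simplices are the $\langle g\rangle$-orbits of tuples $(y_0,\dots,y_i)\in G^{i+1}$. Faces delete an entry, and the cyclic operator sends this tuple to $(g^{-1}y_i,y_0,\dots,y_{i-1})$. The group $N$ acts freely on $U$, and
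\[ (y_0,\dots,y_i)\longmapsto(y_i^{-1}gy_0,\ y_0^{-1}y_1,\ \dots,\ y_{i-1}^{-1}y_i) \]
identifies $N\backslash U$ with the $[g]$-component of the cyclic bar construction. So $|U|$ is the covering space of $BG_g$ with fundamental group $\langle g\rangle$. A $\T$-orbit generates this group, so $|U|_{h\T}$ is contractible. Thus $C^\lambda(U)$ is a resolution of $\Q$. Its terms are summands of free $\Q N$-modules.

The oriented chain complex $\bigwedge^{\bullet+1}\Q^{(\mathcal V)}$ of the full simplex on $\mathcal V$ is another projective resolution of $\Q$. The chain map
\[ C^\lambda(U)\longrightarrow{\textstyle\bigwedge^{\bullet+1}}\Q^{(\mathcal V)},\qquad(y_0,\dots,y_i)\longmapsto\langle g\rangle y_0\wedge\dots\wedge\langle g\rangle y_i \]
therefore induces a quasi-isomorphism on $N$-coinvariants. It sends a tuple of the cyclic bar construction with entries in $S$ either to zero or to a simplex whose vertices form a path in our graph.

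So the $[g]$-part of $\ch_m(x)$ is represented by a $k$-cycle on a complex $K$ as in Theorem \ref{sparse}. (It is a cycle in $C_*(K)_N$ because $C_*(K)$ is a degreewise direct summand of the chains of the full simplex.) Every invariant cocycle vanishes on it, so it is null-homologous.
\end{proof}

The third lemma is where finite dimension is essential. It is a topological form, for group rings, of Kaledin's noncommutative Cartier isomorphism \cite{Kal}, and it reduces to classical Smith theory.

\begin{lemma}\label{smith}
If $G$ has finite cohomological dimension, then for every prime $\ell$ the map $\varphi_\ell\colon\F_\ell[LBG]\to\F_\ell[LBG]^{tC_\ell}$ is injective on homotopy groups.
\end{lemma}

\begin{proof}
Choose a finite-dimensional simplicial model for $BG$, with universal cover $EG$. For $i\geq1$ put
\[ L_i=G\backslash(G\times EG^i), \]
where $G$ acts on itself by conjugation and on $EG^i$ diagonally. A generator of $C_i$ acts on $L_i$ by $(h;z_1,\dots,z_i)\mapsto(h;z_2,\dots,z_i,hz_1)$.

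A loop in $BG$ lifts to a path $\gamma\colon\mathbb R\to EG$ with $\gamma(t+1)=h\gamma(t)$ for some $h\in G$. Recording $(h;\gamma(0),\gamma(1/i),\dots,\gamma((i-1)/i))$ defines a $C_i$-equivariant map $LBG\to L_i$. It is an equivalence of underlying spaces, since $EG$ is contractible. Under these equivalences $\psi_\ell$ becomes
\[ L_1\longrightarrow L_\ell,\qquad(g;z)\longmapsto(g^\ell;z,gz,\dots,g^{\ell-1}z). \]
This is the inclusion of the $C_\ell$-fixed points. Indeed, suppose that $(h;z_1,\dots,z_\ell)$ represents a fixed point. Then there is a unique $g\in G$ with $gz_i=z_{i+1}$ for $i<\ell$ and $gz_\ell=hz_1$. As $G$ acts freely, $h=g^\ell$.

The space $L_\ell$ is the realization of a finite-dimensional simplicial set with $C_\ell$-action. It is thus obtained from $L_1$ by attaching free cells in finitely many dimensions. The Tate construction kills induced objects, so $\F_\ell[L_1]^{tC_\ell}\to\F_\ell[L_\ell]^{tC_\ell}$ is an equivalence. Finally, $\F_\ell[L_1]$ has trivial action and is a finite sum of shifts of $\F_\ell$-vector spaces $A$. Since $\widehat H^0(C_\ell;A)=A$, the map $\F_\ell[L_1]\to\F_\ell[L_1]^{tC_\ell}$ is injective on homotopy groups.
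\end{proof}

We can now prove the $A$-theory version of Theorem \ref{bass}. Write $LBG=L_0\sqcup L'$, where $L_0$ is the component of contractible loops.

\begin{theorem}\label{atheory}
Let $G$ have finite cohomological dimension, and let $x\in\pi_nA(BG)$ with $n\geq1$. Then the component $x'\in H_n(L';\Z)$ of the Dennis trace of $x$ is divisible by all but finitely many primes.
\end{theorem}

\begin{proof}
The class $x$ comes from a finitely generated subgroup, which again has finite cohomological dimension. Inclusions of groups preserve the decomposition $L_0\sqcup L'$, so we may assume that $G$ is finitely generated. Let $d$ be its cohomological dimension. Every $g\neq1$ has infinite order, so $\psi_\ell$ also preserves the decomposition.

Let $C=\Z[L']$, and let $\xi\in\pi_nC^{t\T}$ be the image of $\tilde x$. All centralizers in $G$ have cohomological dimension at most $d$, so $\pi_iC=0$ for $i>d$. Hence $\pi_iC^{h\T}=0$ for $i>d$, and the last map in \eqref{periodicity} is injective for large $m$. That map sends $\xi$ to the $L'$-component of the Chern character, which lies in $H^\T_{n+2m}(L';\Z)$. By Lemma \ref{chern}, this component is torsion for large $m$. So $M\xi=0$ for some integer $M\geq1$.

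Let $\ell$ be a prime not dividing $M$. The canonical map $C^{h\T}\to\F_\ell[L']^{tC_\ell}$ factors through $C^{t\T}$, and the homotopy groups of its target are killed by $\ell$. So the $L'$-component of $\can(\tilde x)$ is zero. By \eqref{frobenius}, the map $\varphi_\ell$ kills the mod $\ell$ reduction of $x'$. By Lemma \ref{smith}, this reduction is zero, which means that $x'$ is divisible by $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bass}]
The linearization $A(BG)\to K(\Z G)$ is a rational equivalence \cite{Wal}. So $Mx$ lifts to $\pi_nA(BG)$ for some $M\geq1$. By Theorem \ref{atheory}, $Mx_g$ is divisible by almost all primes, and hence so is $x_g$.
\end{proof}

\section{Proof of the main theorem}

For a perfect fibration $q\colon Y\to Z$, let $\tau_q\colon\Sigma^\infty_+LZ\to\Sigma^\infty_+LY$ be the free loop transfer of Lind and Malkiewich \cite{LM}. It is the map on topological Hochschild homology induced by pullback along $q$. It therefore satisfies $\tau_{q\circ p}=\tau_p\circ\tau_q$, and the Dennis trace carries the transfer in $A$-theory to it. Let $c$ denote the inclusion of constant loops and $e$ the evaluation at the basepoint. We use two facts from \cite[Theorem 1.2 and Corollary 1.3]{LM}: we have $q^!=e\circ\tau_q\circ c$, and $\tau_q\circ c$ is the composite
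\begin{equation}\label{throughA}
\Sigma^\infty_+Z\longrightarrow A(Z)\longrightarrow A(Y)\longrightarrow\Sigma^\infty_+LY.
\end{equation}

\begin{theorem}\label{aspherical}
If every component of every fiber of $q$ is aspherical, then $(q\circ p)^!$ and $p^!\circ q^!$ agree on rational homology for every perfect $p$.
\end{theorem}

\begin{proof}
Degree zero is \cite{KMR}, so let $z\in H_n(Z;\Q)$ with $n\geq1$. We may assume that $z$ is carried by a connected finite complex. By Maunder's version of the Kan--Thurston theorem \cite{Mau}, that complex receives a homology equivalence from a finite aspherical complex. Transfers commute with pullback of fibrations, so we may assume that $Z$ itself is finite and aspherical.

Now $X$ and $Y$ are finitely dominated, and the components of $Y$ are aspherical. So $H_n(X;\Z)$ is finitely generated, and $Y$ is a finite disjoint union of classifying spaces of groups of finite cohomological dimension.

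After rescaling, $z$ is the Hurewicz image of a class in $\pi_n\Sigma^\infty_+Z$. By \eqref{throughA}, the class $r=\tau_q\,c(z)\in H_n(LY;\Z)$ is then the Dennis trace of an element of $\pi_nA(Y)$. Write $r=r_0+r'$, where $r_0$ is supported on contractible loops and $r'$ on the remaining ones. As $Y$ is aspherical, $c$ is an equivalence onto the space of contractible loops, so $ce(r_0)=r_0$. Hence
\[ (q\circ p)^!(z)-p^!q^!(z)=e\tau_p(r)-e\tau_p\,ce(r)=e\tau_p(1-ce)(r'). \]
By Theorem \ref{atheory}, this element of $H_n(X;\Z)$ is divisible by almost all primes. In a finitely generated abelian group, such an element is torsion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (a) and (b) are special cases of (c). Under (c), the fiberwise first Postnikov section factors $q$ as
\[ Y\xrightarrow{\ q_2\ }Y_1\xrightarrow{\ q_1\ }Z. \]
The fibers of $q_1$ are finite disjoint unions of the spaces $B\pi_1(V)$, and the fibers of $q_2$ are the universal covers of the spaces $V$. Both maps are perfect. Theorem \ref{aspherical} applies to $q_1$, and Theorem \ref{elliptic} applies to $q_2$ over each component of $Y_1$. On rational homology we get
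\[ (q_1\circ q_2\circ p)^!=(q_2\circ p)^!\circ q_1^!=p^!\circ q_2^!\circ q_1^!=p^!\circ(q_1\circ q_2)^!. \]
If $Z$ is finite, then $[\Sigma^\infty_+Z,\Sigma^\infty_+X]\otimes\Q$ is the group of graded maps $H_*(Z;\Q)\to H_*(X;\Q)$. This gives the last assertion.
\end{proof}

\begin{remark}
The two halves of the proof exclude counterexamples for different reasons. For aspherical spaces, Theorem \ref{atheory} shows that no class in $A$-theory has a trace that could disturb \eqref{law} rationally. In the elliptic case we make no claim about arbitrary classes, and use a special property of the diagonal of the fiber. Each argument uses its finiteness hypothesis at one visible point: the finite dimension of $BG$ enters through Tate cohomology, and the finite dimension of $\pi_*(V)\otimes\Q$ through Lemma \ref{order}. It would be interesting to know whether every simply connected finite complex that is not rationally elliptic occurs as the fiber of $q$ in a rational counterexample to \eqref{law}.
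\end{remark}

\end{document}
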